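\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,latexsym,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}

\newcommand{\enuma}[1]{\begin{enumerate}[\textup{(}a\textup{)}] {#1} \end{enumerate}}
\newcommand{\mr}{\mathrm}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\mb}{\mathbf}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\af}{\mr{aff}}
\newcommand{\el}{\mr{ell}}
\newcommand{\Ch}{\mr{Ch}}
\newcommand{\Min}{\mr{Min}}
\newcommand{\Sph}{\mr{Sph}}
\newcommand{\inp}[2]{\langle #1 , #2 \rangle}

\begin{document}

\begin{center}
\textbf{\Large Hochschild homology of Hecke algebras\\[1mm] with arbitrary parameters}
\end{center}
\begin{center}
Claude\\
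Autonomous unpublished manuscript
\end{center}

\begin{quote}
\textbf{Abstract.}
We express the Hochschild homology of the Hecke algebra of any finitely generated Coxeter group, over any commutative ring and for any parameters, in terms of its finite parabolic subalgebras.

For an affine Hecke algebra with nonzero complex parameters we deduce that the Hochschild homology is the space of differential forms on the extended quotient if and only if all parahoric subalgebras are semisimple. In that entire range we realize the isomorphism with families of virtual representations and we determine the action of the centre. Outside that range there is homology in infinitely many degrees.

In degree zero we obtain a basis of the cocentre, for all finitely generated Coxeter groups and all invertible parameters.
\end{quote}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

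Let $\mc R = (X,R,Y,R^\vee,\Delta)$ be a based root datum, $W$ its Weyl group and $\Gamma$ a finite group of automorphisms of $\mc R$. Put $W' = W \rtimes \Gamma$, $T = \mr{Hom}(X,\C^\times)$ and $\tilde T = \{(w,t) \in W' \times T \mid wt = t\}$. The extended affine Hecke algebra $\mc H = \mc H(\mc R,q) \rtimes \Gamma$ deforms $\mc O(T) \rtimes W'$, whose Hochschild homology is the space $\Omega^*(\tilde T)^{W'}$ of invariant differential forms.

The main theorem of Solleveld's paper \cite{Sol1} says that $HH_*(\mc H)$ has the same description when $q = q_0^\epsilon$ with $q_0$ positive and $\Re(\epsilon) \neq 0$, and it gives the action of the centre. The corrections to that paper explain that the required families of representations are available in most cases, but have not been constructed in all. In \cite{Sol2} they are replaced by virtual families, for graded Hecke algebras with real parameters, and $p$-adic groups are treated in \cite{Sol3}. The asymptotic Hecke algebra gives another approach, see \cite{BaNi} for periodic cyclic homology with equal parameters and \cite{Daw} for $GL_n$. For arbitrary $q$ the degree zero part is well understood \cite{HeNi2,CiHe,He2}.

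Here we treat all parameters and all degrees. Call $q$ \emph{good} if every parahoric subalgebra, that is, the Hecke algebra of every finite standard parabolic subgroup of the affine Weyl group, is semisimple. To a Levi subgroup $L \subset W'$ belong a torus $T^L$, a Hecke algebra $\mc H_L$, a finite group $\mc G_L$ and a space $V_L$ of virtual $\mc H_L$-representations, complementary to the properly induced ones. Precise definitions are in Sections \ref{sec:AHA} and \ref{sec:fam}.

\begin{thmintro}\label{thmi:1}
\textup{(See Theorems \ref{thm:compare}, \ref{thm:sharp} and \ref{thm:families}.)} \\
Let $q$ be any parameter function with values in $\C^\times$.
\enuma{
\item $HH_*(\mc H) \cong \Omega^*(\tilde T)^{W'}$ if and only if $q$ is good. If $q$ is not good, then $HH_n(\mc H) \neq 0$ for infinitely many $n$.
\item For good $q$, parabolic induction of the $V_L$ yields an isomorphism
\[
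HH_*(\mc H) \to \bigoplus\nolimits_{L} \big( \Omega^*(T^L) \otimes V_L^* \big)^{\mc G_L} ,
\]
with one summand for each conjugacy class of Levi subgroups. The centre $\mc O(T)^{W'}$ acts through $t \mapsto tc$, where $c$ runs over the central characters in $V_L$. These are torsion points times monomials in roots of the parameters.
\item For good $q$, the cyclic and the periodic cyclic homology of $\mc H$ are isomorphic to those of $\mc O(T) \rtimes W'$.
}
\end{thmintro}

The good parameters form a dense Zariski-open set, which can be read off from the Schur elements \cite[Theorem 7.4.7 and Chapters 10, 11]{GePf}. It contains every $q$ for which the $q(s)^{1/2}$ generate a torsion-free group, so in particular the range of \cite{Sol1}. For equal parameters only the zeros of the Poincar\'e polynomial of $W$ are excluded. With unequal parameters it does not suffice to avoid roots of unity: a parahoric subalgebra of type $B_2$ with parameters $q_1$ and $-q_1$ is never semisimple.

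Theorem \ref{thmi:1} rests on a formula that holds without any condition on the parameters. Let $(W_S,S)$ be a Coxeter system of finite rank and let $G$ be the semidirect product of $W_S$ with a group acting by diagram automorphisms. Now let $\mc H$ be a Hecke algebra of $G$ over a commutative ring $k$, with basis $\{N_w\}$. Recall that $u \in G$ is straight if $\ell(u^m) = m\ell(u)$ for all $m > 0$. We will define a simplicial set $\mc S$, independent of the parameters. Its vertices are the pairs $(u,K)$ with $u$ straight, $K \subset S$, $W_K$ finite and $uKu^{-1} = K$. Its edges come from cyclic shifts of $u$ and from enlarging $K$.

\begin{thmintro}\label{thmi:2}
\textup{(See Theorem \ref{thm:main}.)}
\enuma{
\item The Hochschild complex of $\mc H$ is quasi-isomorphic to an explicit cyclic submodule, which is a direct sum over the conjugacy classes of straight elements.
\item $HH_*(\mc H)$ is the homology of $\mc S$ with coefficients in the Hochschild complexes $C_*(\mc H_K, N_u \mc H_K)$. In particular there is a spectral sequence
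\[
E^2_{p,r} = H_p \big( \mc S ; HH_r(\mc H_K, N_u \mc H_K) \big) \Longrightarrow HH_{p+r}(\mc H).
\]
}
\end{thmintro}

\begin{thmintro}\label{thmi:3}
\textup{(See Theorem \ref{thm:compare}.)} Suppose that the $N_s$ are invertible.
\enuma{
\item $\mc H / [\mc H,\mc H]$ is a free $k$-module. One obtains a basis $\{N_w\}$ by picking an element of minimal length from each conjugacy class of $G$.
\item If $\Q \subset k$ and $\mc H_K$ is separable whenever $W_K$ is finite, then there is a canonical isomorphism $HH_*(\mc H) \cong HH_*(k[G])$.
}
\end{thmintro}

Theorem \ref{thmi:3}.a was known for finite and affine groups \cite{GePf,HeNi2,CiHe}. He and Schremmer \cite{HeSc} recently proved it for crystallographic Coxeter groups with equal parameters, by means of Kac--Moody groups.

The proof of Theorem \ref{thmi:2} views a Hochschild chain as a periodic sequence of chambers in the Davis complex and applies a version of Birkhoff's curve shortening to it. Shortening never increases the number of times that a wall is crossed. Hence it respects the length filtration, whose associated graded does not see the parameters.

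Several ideas come from earlier work. Moving chambers towards the axes of an element, and reducing to pairs $(u,K)$, is the method of He--Nie \cite{HeNi2} and Marquis \cite{Mar} for conjugacy classes. Theorem \ref{thmi:2} is a relative of Burghelea's theorem \cite{Bur} and of He's Newton decomposition \cite{He1}. Its closest predecessor is the semi-orthogonal decomposition of the cocentre of the affine Hecke category by Li, Nadler and Yun \cite{LNY}. For Theorem \ref{thmi:1}.b we extend the induction and restriction calculus of \cite{BDK,CiHe} to higher degrees. The good parameters also occur in \cite{He2}, as those for which characters separate the cocentre.

Two things are not done here. For bad $q$ we do not evaluate the homology of the finite dimensional algebras $\mc H_K$ any further, and we do not decide whether the virtual families can always be replaced by genuine ones.

Section 1 fixes notation and collects standard facts. Section 2 contains the geometric argument and involves no Hecke algebras. All homology computations are in Section 3.

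\section{Preliminaries}

\subsection{Hecke algebras of Coxeter groups}\label{sec:Hecke}

Let $(W_S,S)$ be a Coxeter system with $S$ finite, let $\Omega$ be any group acting on it and put $G = W_S \rtimes \Omega$. The length function $\ell$ extends to $G$, with $\Omega$ as the set of elements of length zero. A subset $K \subset S$ is spherical if $W_K$ is finite. These subsets form a poset $\Sph$. For $J,K \subset S$ and $d \in G$:
\begin{equation}\label{eq:simple}
\text{if $d$ is shortest in $W_J d$ and } d W_K d^{-1} \subset W_J, \text{ then } dKd^{-1} \subset J .
\end{equation}
Indeed, for $s \in K$ we have $\ell(dsd^{-1}) + \ell(d) = \ell(ds) \leq \ell(d)+1$.

Let $k$ be a commutative ring and let $a_s,b_s \in k$ depend only on the $G$-conjugacy class of $s \in S$. The Hecke algebra $\mc H$ is the free $k$-module on $\{N_w \mid w \in G\}$, with
\[
N_v N_w = N_{vw} \text{ if } \ell(vw) = \ell(v)+\ell(w), \qquad N_s^2 = a_s N_s + b_s .
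\]
If $\ell(vw) < \ell(v)+\ell(w)$, then $N_vN_w$ only involves $N_x$ with $\ell(x) < \ell(v)+\ell(w)$. The span of $\{N_w \mid w \in W_K\}$ is a subalgebra $\mc H_K$. We call the parameters \emph{good} if all $b_s$ are units and $\mc H_K$ is a separable $k$-algebra for all $K \in \Sph$.

\subsection{The Davis complex}

We refer to \cite{Dav} for the Davis complex $\Sigma$ of $(W_S,S)$ and to \cite{BrHa} for CAT(0) geometry. The space $\Sigma$ is proper, finite dimensional and CAT(0). The group $W_S$ acts properly by isometries, with a compact strict fundamental domain $\Sigma_1$. The group $\Omega$ acts via a finite group of isometries that stabilize $\Sigma_1$.

We call the elements $C \in G$ chambers and we write $\overline C = C\Sigma_1$. A wall is the fixed point set of a reflection. It cuts $\Sigma$ into two open half-spaces, which are convex, as are their closures. Each $\overline C$ is an intersection of closed half-spaces. The walls and the sets $\overline C$ form locally finite collections. Exactly $\ell(C^{-1}D)$ walls separate $C$ from $D$. The walls of a subgroup $P \subset W_S$ are those of the reflections in $P$. The element $C^{-1}D$ is shortest in $W_J C^{-1}D$ if and only if no wall of $CW_JC^{-1}$ separates $C$ from $D$.

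For $x \in \Sigma$ put $\Ch(x) = \{C \mid x \in \overline C\}$ and let $W_x$ be the stabilizer of $x$ in $W_S$. For $C \in \Ch(x)$ we have $C^{-1}W_xC = W_K$ with $K \in \Sph$, and $\Ch(x) = W_x C \Omega$.

Near a point of a wall $M$, the space $\Sigma$ is isometric to the product of an open subset of $M$ with an interval. The coordinate in that interval is an affine function along geodesics. Therefore
\begin{equation}\label{eq:wall}
\text{a geodesic with an interior point in $M$ crosses $M$ or lies entirely in $M$.}
\end{equation}
Suppose that $x,y \in \overline C$ and let $z$ be their midpoint. By \eqref{eq:wall} every wall through $z$ contains $x$ and $y$, so
\begin{equation}\label{eq:mid}
W_z = W_x \cap W_y \quad \text{and} \quad \Ch(z) = \Ch(x) \cap \Ch(y).
\end{equation}

For $g \in G$ the displacement $\delta_g(x) = \mr{dist}(x,gx)$ is a convex function. It attains its minimum $|g|$ on a closed convex set $\Min(g)$, which meets every nonempty closed convex $g$-stable set. If $|g| > 0$, then $\Min(g)$ is the union of the axes of $g$, the geodesic lines along which $g$ translates \cite[II.6.2, II.6.8, II.6.10]{BrHa}.

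\subsection{Affine Hecke algebras}\label{sec:AHA}

Our conventions are those of \cite[Section 1]{Sol1}. The algebra $\mc H(\mc R,q) \rtimes \Gamma$ is the instance of Section \ref{sec:Hecke} with
\[
W_S = W^\af = \Z R \rtimes W, \quad G = X \rtimes W', \quad a_s = q(s)^{1/2} - q(s)^{-1/2}, \quad b_s = 1 .
\]
We allow the $q(s)^{1/2}$ to be units in any integral domain $k \supset \C$, and we extend them to a $G$-invariant function on all reflections. Over $\C$ the functions $q^{1/2}$ form a torus $\mc Q$. The good ones form an affine open subset $\mc U \ni 1$, where the discriminants of the trace forms of the $\mc H_K$ do not vanish. The tautological parameters over $k = \mc O(\mc U)$ are good, since separability of a finite free algebra can be checked on the fibres.

The Bernstein presentation gives a basis $\{\theta_x N_w \mid x \in X, w \in W'\}$. The $\theta_x$ span a subalgebra $\mc A = k[X]$, and $\mc H$ is finite over its centre $Z = \mc A^{W'}$. The $c$-function of $\alpha \in R$ is $n_\alpha/(\theta_\alpha - 1)$ or $n_\alpha/(\theta_\alpha^2 - 1)$, where $n_\alpha$ is a product of one or two factors
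\begin{equation}\label{eq:n}
\theta_\alpha \pm \big( \text{a monomial in the } q(s)^{\pm 1/2} \big).
\end{equation}
By \cite[Proposition 5.2]{Lus} there is a homomorphism $w \mapsto \tau_w$ from $W'$ to the unit group of $\mc H \otimes_Z \mr{Frac}(Z)$, such that $\tau_\gamma = N_\gamma$ for $\gamma \in \Gamma$ and
\begin{equation}\label{eq:tau}
\tau_w \theta_x = \theta_{wx}\tau_w, \qquad 1 + q(s_\alpha)^{1/2} N_{s_\alpha} = (1+\tau_{s_\alpha})\, q(s_\alpha) c_\alpha \quad (\alpha \in \Delta).
\end{equation}
Induction on $\ell(w)$ gives
\begin{equation}\label{eq:poles}
\tau_w \prod\nolimits_{\alpha > 0,\, w\alpha < 0} n_\alpha \in \mc H .
\end{equation}

A \emph{Levi subgroup} is the stabilizer $L \subset W'$ of a dominant vector $y \in \mf a = Y \otimes \R$. We can always take $y \in Y$. Let $R_L$ and $\Delta_L$ be the sets of roots and of simple roots that vanish on $y$. Then $L = W(R_L) \rtimes (\Gamma \cap L)$. The Levi subgroups contained in $L$ are the stabilizers in $L$ of the $\Delta_L$-dominant vectors $y'$, as one sees from $y + \epsilon y'$ with $\epsilon > 0$ small. We fix a set $\mc L$ of representatives for the Levi subgroups modulo $W'$-conjugacy.

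The $\theta_xN_w$ with $w \in L$ span a subalgebra $\mc H^L$, over which $\mc H$ is free of finite rank. Let $T^L$ be the identity component of the fixed points of $L$ in $T$, and let $T_L$ be the $L$-stable subtorus with complementary Lie algebra. Put $\mr{rk}\, L = \dim T_L$. This number strictly increases along proper inclusions of Levi subgroups. Replacing $X$ by the character lattice of $T_L$ in the presentation of $\mc H^L$, we get an algebra $\mc H_L$ and a homomorphism
\[
\Phi_L : \mc H^L \to \mc O(T^L) \otimes \mc H_L, \qquad \theta_x N_w \mapsto x|_{T^L} \otimes \theta_{x|_{T_L}} N_w .
\]
Both $\mc H^L$ and $\mc H_L$ are extended affine Hecke algebras, with affine Weyl group $\Z R_L \rtimes W(R_L)$ and with the restricted parameters. A finite parabolic subgroup of that group is the stabilizer of a point of $X \otimes \R$. After moving this point generically in the directions annihilated by $R_L^\vee$, the subgroup is also its stabilizer in $W^\af$. Hence \emph{good parameters for $\mc H$ are good for $\mc H_L$.}

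Suppose that $w \in W'$ satisfies $wLw^{-1} = M$ and $w\Delta_L = \Delta_M$. Any two conjugate Levi subgroups are related by such a $w$. By \eqref{eq:tau} conjugation with $\tau_w$ restricts to an isomorphism
\[
\psi_w : \mc H^L \to \mc H^M, \qquad \theta_xN_v \mapsto \theta_{wx}N_{wvw^{-1}} .
\]
For $M = L$ these $w$ form a group $W'(L)$. The finite group $K_L = T^L \cap T_L$ acts on $\mc O(T^L) \otimes \mc H_L$, fixing the $N_w$, via the translations $(t,t^{-1})$ of $T^L \times T_L$. The map $\Phi_L$ identifies $\mc H^L$ with the algebra of $K_L$-invariants. Altogether $\mc G_L = K_L \rtimes W'(L)$ acts on $T^L$ and on $\mc H_L$.

\subsection{Maps induced by bimodules}

We use \cite{Lod} for Hochschild and cyclic homology, always relative to $k$. The Hochschild complex is $C_n(A,M) = M \otimes A^{\otimes n}$, and $C_*(A) = C_*(A,A)$. We write $\mathsf S$ for the periodicity operator.

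An $A$-$B$-bimodule which is finitely generated and projective over $B$ induces maps $HH_*(A) \to HH_*(B)$ and $HC_*(A) \to HC_*(B)$, compatible with Connes' exact sequence. These are additive in short exact sequences, and tensor products of bimodules correspond to compositions \cite[Section 2]{Kel}. From $\mc H$ we obtain $Z$-linear maps
\[
i_L : HH_*(\mc H^L) \to HH_*(\mc H), \qquad r_L : HH_*(\mc H) \to HH_*(\mc H^L),
\]
and similarly $i_M^L, r_M^L$ for $M \subset L$. In degree zero $r_L$ is adjoint to induction of representations. We define
\[
HH_*^\el(\mc H) = \bigcap\nolimits_{L \neq W'} \ker r_L .
\]

\section{Periodic sequences of chambers}

\subsection{Taut sequences}

A \emph{cycle} of degree $n$ is a tuple $\mb w = (w_0,\ldots,w_n)$ in $G$, with indices modulo $n+1$. Its length is $\sum_i \ell(w_i)$. The cycles form a cyclic set, the standard basis of $C_*(k[G])$.

A cycle $\mb u$ is \emph{straight} if $\ell((u_0 \cdots u_n)^m) = m \sum_i \ell(u_i)$ for all $m > 0$. A \emph{marking} of $\mb u$ is a tuple $\mb K = (K_0,\ldots,K_n)$ in $\Sph$ with $u_i^{-1}K_{i-1}u_i = K_i$ for all $i$. A cycle $\mb w$ is \emph{taut} if there is a marked straight cycle $(\mb u,\mb K)$ with
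\begin{equation}\label{eq:taut}
w_i \in u_i W_{K_i} \quad \text{for all } i .
\end{equation}

Let us translate this to $\Sigma$. For $g \in G$ let $E_g$ be the simplicial set of all sequences of chambers $\sigma = (C_0,\ldots,C_n)$, where faces omit a term and degeneracies repeat one. We extend $\sigma$ to all indices in $\Z$ by $C_{i+n+1} = gC_i$, and we associate to it the cycle $w_i = C_{i-1}^{-1}C_i$. The length of $\sigma$ is that of its cycle. The group $G$ acts freely on $\bigsqcup_g E_g$ by $h(g,\sigma) = (hgh^{-1},h\sigma)$, and the quotient is the simplicial set of cycles.

We say that $\sigma$ crosses a wall once for every $i \in \Z$ such that the wall separates $C_{i-1}$ from $C_i$. Passing to a face increases neither these crossing numbers nor the length. The cycle of $\sigma$ is straight if and only if no wall is crossed more than once.

Let $P \subset W_S$ be a finite subgroup normalized by $g$. A chamber $C$ is \emph{$P$-adapted} if $C^{-1}PC = W_K$ for some $K \subset S$. We call $\sigma$ \emph{$P$-taut} if all $C_i$ are $P$-adapted and every wall which is crossed more than once is a wall of $P$. Since $g$ permutes the finitely many walls of $P$, each of them is crossed either never or infinitely often.

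\begin{lem}\label{lem:taut}
\enuma{
\item If $(\mb u,\mb K)$ is a marked straight cycle, then $u_i$ is the shortest element of $u_iW_{K_i} = W_{K_{i-1}}u_i$.
\item Let $\sigma \in E_g$ have cycle $\mb w$. The formula $P = C_iW_{K_i}C_i^{-1}$ gives a bijection between the $(\mb u,\mb K)$ that satisfy \eqref{eq:taut} and the $P$ for which $\sigma$ is $P$-taut.
\item For a taut cycle $\mb w$ all these pairs have the same $\mb u$, and one of them has the smallest $\mb K$.
}
\end{lem}
\emph{Proof.}
(a) Take a sequence with cycle $\mb u$. The group $C_iW_{K_i}C_i^{-1}$ is independent of $i \in \Z$, so it is normalized by $g$. Its walls are crossed at most once, hence never.

(b) Suppose that $P$ is finite and normalized by $g$, with $C_i^{-1}PC_i = W_{K_i}$ for all $i$. Let $C'_i$ be the chamber in $PC_i = C_iW_{K_i}$ which no wall of $P$ separates from $C_0$. Then $u_i = C_{i-1}'^{-1}C'_i$ is the shortest element of $w_iW_{K_i} = W_{K_{i-1}}w_i$, and $u_i^{-1}K_{i-1}u_i = K_i$ by \eqref{eq:simple}. The sequence $(C'_i)$ crosses no wall of $P$. It crosses any other wall as often as $\sigma$ does, because only walls of $P$ separate $C_i$ from $C'_i$. So $\mb u$ is straight if and only if $\sigma$ is $P$-taut. By (a) every pair that satisfies \eqref{eq:taut} arises in this way.

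(c) The finite set of groups $P$ in (b) is closed under intersection, so it has a smallest element. If $(\mb u,\mb K)$ and $(\mb u',\mb K')$ satisfy \eqref{eq:taut} and $\mb K \subset \mb K'$, then the larger group has no wall that is crossed by the straight sequence attached to the smaller group. So both groups give the same chambers $C'_i$, and $\mb u = \mb u'$. $\qquad \Box$

\subsection{Shortening}

A map of simplicial or bisimplicial sets will be called an \emph{equivalence} if it induces an isomorphism on integral homology. The goal of this subsection is:

\begin{thm}\label{thm:short}
For all $g \in G$ and $l \geq 0$, the inclusion of the taut sequences of length $\leq l$ into all sequences of length $\leq l$ in $E_g$ is an equivalence.
\end{thm}

We need two elementary principles. Firstly, a map of bisimplicial sets which is an equivalence on every row is an equivalence. This applies in particular to a projection onto a simplicial set whose fibre over every simplex is acyclic.

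Secondly, let $U \subset \Sigma$ be convex, and let $f : \bigcup_{x \in U} B(x) \to \bigcup_{x \in U} B'(x)$ restrict to equivalences $B(x) \to B'(x)$. Suppose that $B(x) \cap B(y)$ is empty if $\Ch(x) \cap \Ch(y)$ is empty, that it equals $B(z)$ for the midpoint $z$ otherwise, and that the same holds for $B'$. Then $f$ is an equivalence, by Mayer--Vietoris and a direct limit. We refer to this as \emph{gluing}. The condition on intersections will always follow from \eqref{eq:mid}.

Fix $g$ and $l$. A \emph{flag} $F$ is a chain $P_0 \subset \cdots \subset P_p$ of finite subgroups of $W_S$ normalized by $g$. Let $\Sigma^F$ be the set of points fixed by all $P_j$. It is nonempty, closed, convex and $g$-stable. Let $E^F \subset E_g$ consist of the sequences of length $\leq l$ that are $P_j$-taut for all $j$. We allow the empty flag, for which $\Sigma^\emptyset = \Sigma$ and only the length is restricted. For $U \subset \Sigma^F$ put
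\[
E^F(U) = \{ \sigma \in E^F \mid \sigma \subset \Ch(x) \text{ for some } x \in U \}.
\]
We denote concatenation of sequences by $\sigma\tau$.

\begin{lem}\label{lem:insert}
Let $\sigma = (C_0,\ldots,C_n) \in E^F$ and put $A = C_n$, $B = gC_0$.
\enuma{
\item The simplicial set $\{\tau \in E^F \mid \sigma\tau \in E^F\}$ is acyclic.
\item Let $U \subset \Sigma^F$ be closed and convex. Suppose that it contains a point $m$ of a geodesic from $\overline A$ to $\overline B$. Then $I = \{\tau \in E^F(U) \mid \sigma\tau \in E^F\}$ is acyclic.
}
The same holds for $\tau\sigma$ instead of $\sigma\tau$, with $A = g^{-1}C_n$ and $B = C_0$.
\end{lem}
\emph{Proof.}
(a) This is a cone, by $\tau \mapsto (A)\tau$.

(b) For $x \in U$ choose $A_x \in \Ch(x)$ on the same side as $A$ of every wall through $x$. Since $P_j \subset W_x$ and $A$ is $P_j$-adapted, \eqref{eq:simple} with $d = A_x^{-1}A$ shows that $A_x$ is $P_j$-adapted. Inserting $A_x$ between $A$ and a chamber of $\Ch(x)$ changes neither the length nor any crossing number. Hence $I(x) = \{\tau \in I \mid \tau \subset \Ch(x)\}$ is either empty or a cone with apex $A_x$. Let $U_0$ be the set of $x \in U$ for which it is nonempty.

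The set $U_0$ is covered by the compact convex sets $\overline C \cap U$, where $C$ runs through the vertices of $I$. Let $I'$ be the nerve of this cover, that is, the set of sequences of vertices of $I$ with a common point in $U$. Its part $I'(x)$ in $\Ch(x)$ is a cone for $x \in U_0$ and is empty otherwise. By gluing, $I \to I'$ is an equivalence. Moreover $I'$ has the homology of $U_0$. For compact $U$ this is Borsuk's nerve theorem \cite{Bor}, since only finitely many different sets occur in the cover and their nonempty intersections are absolute retracts. The general case follows by exhausting $U$ with balls around $m$.

It remains to see that $U_0$ is contractible. Let $\mc M(x)$ be the set of walls that have $A$ and $B$ on one side and $x$ strictly on the other side. Inserting $A_x$ between $A$ and $B$ creates two additional crossings of each wall in $\mc M(x)$ and no others, and this is repeated periodically. Closed half-spaces are convex, so $\mc M(m) = \emptyset$ and $\mc M(y) \subset \mc M(x)$ for all $y \in [m,x]$. Thus $U_0$ contains $m$ and is star-shaped with respect to $m$. The argument for $\tau\sigma$ is identical. $\qquad \Box$

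\begin{lem}\label{lem:step}
\enuma{
\item The inclusion $E^F(\Sigma^F) \subset E^F$ is an equivalence.
\item Let $U,U' \subset \Sigma^F$ be closed and convex, with $E^F(U') \subset E^F(U)$. If $[x,gx]$ meets $U'$ for all $x \in U$, then this inclusion is an equivalence.
}
\end{lem}
\emph{Proof.}
Write the inclusion as $E' \subset E$ and consider the bisimplicial sets
\[
\mc B = \{(\sigma,\tau) \in E \times E \mid \sigma\tau \in E^F\}, \qquad \mc B' = \mc B \cap (E \times E').
\]
We claim that both projections of $\mc B$ and both projections of $\mc B'$ have acyclic fibres. In (a) this follows from Lemma \ref{lem:insert}, because $\overline A$ meets $\Sigma^F$ for any adapted chamber $A$. In (b) a simplex $(C_0,\ldots,C_n)$ of $E$ lies in some $\Ch(x)$ with $x \in U$. The geodesic $[x,gx]$ runs from $\overline{C_n}$ to $g\overline{C_0}$ and meets both $U$ and $U'$. The geodesic $[g^{-1}x,x]$ runs from $g^{-1}\overline{C_n}$ to $\overline{C_0}$ and meets $U$. So Lemma \ref{lem:insert} applies again.

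The first projections show that $\mc B' \to \mc B$ is an equivalence. Then the second projections show that $E' \to E$ is one. $\qquad \Box$

\begin{prop}\label{prop:min}
The inclusion $E^F(\Sigma^F \cap \Min(g)) \subset E^F$ is an equivalence.
\end{prop}
\emph{Proof.}
For $e \geq |g|$ put $U_e = \{x \in \Sigma^F \mid \delta_g(x) \leq e\}$. If $x \in \overline C$ and $\delta_g(x) \leq e$, then $C^{-1}gC$ moves the point $C^{-1}x \in \Sigma_1$ by at most $e$. So it acts as one of finitely many isometries of $\Sigma$. This has two consequences.

A simplex $\sigma$ of $E^F(\Sigma^F)$ belongs to $E^F(U_e)$ if and only if $e$ is at least the minimum of $\delta_g$ on $\Sigma^F \cap \bigcap_{i=0}^n \overline{C_i}$. Translation by $C_0^{-1}$ turns this set into one of the finitely many intersections of $\Sigma_1$ with some of its walls. Hence only finitely many such minima lie below any bound. So there is a discrete sequence $|g| = e_0 < e_1 < \cdots$, tending to infinity, such that $E^F(U_e)$ is constant for $e_j \leq e < e_{j+1}$.

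Next let $m_x$ be the midpoint of $[x,gx]$. Then $\delta_g(m_x) \leq \delta_g(x)$. In case of equality either $gx = x$, or $\bigcup_j [g^jx,g^{j+1}x]$ is a local geodesic and hence an axis. In both cases $x \in \Min(g)$. So for $e > |g|$ we have $\delta_g(m_x) < e$ whenever $\delta_g(x) \leq e$. By the above finiteness and the compactness of $\Sigma_1$, the supremum of these $\delta_g(m_x)$ is attained.

Take $e = e_{j+1}$ and pick $e' \in [e_j,e_{j+1})$ not smaller than that supremum. By Lemma \ref{lem:step}.b, $E^F(U_{e_j}) = E^F(U_{e'}) \to E^F(U_{e_{j+1}})$ is an equivalence. Now pass to the union over $j$ and use Lemma \ref{lem:step}.a. $\qquad \Box$
\\[2mm]
\emph{Proof of Theorem \ref{thm:short}.}
Let $\mc D$ be the bisimplicial set of pairs $(F,\sigma)$ with $F$ a nonempty flag and $\sigma \in E^F$. It projects onto the taut sequences of length $\leq l$. By Lemma \ref{lem:taut} each fibre is the nerve of a poset with a smallest element, so this projection is an equivalence. Therefore it suffices to show that $\mc D \to E^\emptyset$ is an equivalence.

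For $x \in \Min(g)$ let $\mc D(x)$ consist of the $(F,\sigma)$ with $x \in \Sigma^F$ and $\sigma \in E^F(\{x\})$. By Proposition \ref{prop:min}, applied to every flag, we may replace $\mc D \to E^\emptyset$ by
\[
\bigcup\nolimits_{x \in \Min(g)} \mc D(x) \to \bigcup\nolimits_{x \in \Min(g)} E^\emptyset(\{x\}).
\]
By gluing it suffices to treat $\mc D(x) \to E^\emptyset(\{x\})$ for a single $x$.

If $|g| = 0$, put $y = x$. Otherwise choose $y \in [x,gx]$, different from $x$ but so close to it that $\Ch(y) \subset \Ch(x)$. Every wall through $y$ then contains $x$, so by \eqref{eq:wall} it contains the axis through $x$. In both cases $W_y$ is normalized by $g$, and a subgroup of $W_S$ normalized by $g$ fixes $x$ if and only if it lies in $W_y$. Hence the same flags occur in $\mc D(x)$ and in $\mc D(y)$. Lemma \ref{lem:step}.b with $U = \{x\}$ and $U' = \{y\}$ shows that $\mc D(y) \to \mc D(x)$ and $E^\emptyset(\{y\}) \to E^\emptyset(\{x\})$ are equivalences.

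Finally, every $\sigma \subset \Ch(y)$ is $W_y$-taut. Indeed, its chambers are $W_y$-adapted. A wall which is not a wall of $W_y$ contains none of the points $g^jy$, so all chambers of $g^j\sigma$ lie on the same side of it as $g^jy$. These points lie in order on a geodesic, so the wall is crossed at most once. Consequently each fibre of $\mc D(y) \to E^\emptyset(\{y\})$ is the nerve of a poset with largest element $W_y$, and this map is an equivalence. $\qquad \Box$

\section{Hochschild homology}

\subsection{Arbitrary parameters}

Let $\mc H$ be as in Section \ref{sec:Hecke}. To a marked straight cycle of degree $n$ we attach
\[
M(\mb u,\mb K) = N_{u_0}\mc H_{K_0} \otimes \cdots \otimes N_{u_n}\mc H_{K_n} \subset C_n(\mc H).
\]
By Lemma \ref{lem:taut}.a it has as basis the $N_{w_0} \otimes \cdots \otimes N_{w_n}$ with \eqref{eq:taut}, and $N_xN_{u_i} = N_{u_i}N_{u_i^{-1}xu_i}$ for $x \in W_{K_{i-1}}$. Hence
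\[
N_{u_i}\mc H_{K_i} N_{u_{i+1}}\mc H_{K_{i+1}} = N_{u_iu_{i+1}}\mc H_{K_{i+1}} .
\]
So the $i$-th face map sends $M(\mb u,\mb K)$ to $M(d_i\mb u,d_i\mb K)$, where $d_i\mb K$ omits $K_i$. Degeneracies and cyclic permutations behave in the same way. Thus the taut cycles span a cyclic submodule $C_*^{\mr{taut}}(\mc H)$ of $C_*(\mc H)$. By Lemma \ref{lem:taut}.c it is a direct sum of cyclic modules $C_*^{\mf c}(\mc H)$, indexed by the conjugacy class $\mf c$ of the straight element $u_0 \cdots u_n$.

Let $\mc S$ be the simplicial set whose $n$-simplices are the straight cycles $\mb u$ of degree $n$, together with a chain of markings $\mb K^0 \subset \cdots \subset \mb K^n$. The $i$-th face map omits $\mb K^i$ and applies $d_i$ to the remaining data. To such a simplex we attach the complex
\begin{equation}\label{eq:coeff}
C_*(\mc H_K, N_u\mc H_K), \qquad K = K^0_0, \quad u = u_1 \cdots u_n u_0 .
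\end{equation}
The $0$-th face acts on it by $N_w \mapsto N_{u_1^{-1}wu_1}$ in every tensor factor. The other faces do not change $(u,K)$ and act as the identity. This defines a coefficient system on $\mc S$.

\begin{thm}\label{thm:main}
Let $k$ and the parameters be arbitrary.
\enuma{
\item The inclusion $\bigoplus_{\mf c} C_*^{\mf c}(\mc H) \to C_*(\mc H)$ induces isomorphisms on Hochschild, cyclic and periodic cyclic homology.
\item $HH_*(\mc H)$ is the homology of the double complex $\bigoplus_{\mc S_p} C_r(\mc H_K,N_u\mc H_K)$. There is a first quadrant spectral sequence
\[
E^2_{p,r} = H_p \big( \mc S ; HH_r(\mc H_K, N_u \mc H_K) \big) \Longrightarrow HH_{p+r}(\mc H).
\]
}
\end{thm}
\emph{Proof.}
(a) Filter both sides by the length of cycles. Summing Theorem \ref{thm:short} over $g$ gives a quasi-isomorphism between nonnegative complexes of free $\Z[G]$-modules, hence a homotopy equivalence. Take $G$-coinvariants and tensor with $k$. This shows that $C_*^{\mr{taut}}(k[G]) \to C_*(k[G])$ is a quasi-isomorphism on every step of the filtration, and therefore on the associated graded complexes.

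In the associated graded complexes, a face map replaces $N_v \otimes N_w$ by $N_{vw}$ if the lengths add up and by $0$ otherwise. So they are the same for $\mc H$ as for $k[G]$. The filtration is exhaustive and bounded below, so the inclusion is a quasi-isomorphism for $\mc H$. The assertions on $HC_*$ and $HP_*$ follow because it is a map of cyclic modules.

(b) Consider the trisimplicial module which in degree $(p,n,r)$ is the direct sum of the $C_r(\mc H_K,N_u\mc H_K)$, over all straight cycles $\mb u$ of degree $n$ with markings $\mb K^0 \subset \cdots \subset \mb K^p$. Here $u$ and $K$ are as in \eqref{eq:coeff}. Its diagonal $p = n$ is the stated double complex. Its diagonal $n = r$ is isomorphic to
\begin{equation}\label{eq:resol}
\bigoplus\nolimits_{\mb u,\, \mb K^0 \subset \cdots \subset \mb K^p} M(\mb u,\mb K^0).
\end{equation}
Namely, let $\phi_i : \mc H_{K_0^0} \to \mc H_{K_i^0}$ be the isomorphism given by conjugation with $u_1 \cdots u_i$. Then
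\[
N_uh_0 \otimes h_1 \otimes \cdots \otimes h_n \mapsto N_{u_0}h_0 \otimes N_{u_1}\phi_1(h_1) \otimes \cdots \otimes N_{u_n}\phi_n(h_n)
\]
is bijective and commutes with faces and degeneracies. By the Eilenberg--Zilber theorem the two diagonals have the same homology.

For fixed $n$, \eqref{eq:resol} is the direct sum, over the taut cycles $\mb w$, of the chain complexes of the posets of markings that satisfy \eqref{eq:taut}. These posets have smallest elements. So \eqref{eq:resol} is a resolution of the cyclic module $C_*^{\mr{taut}}(\mc H)$, and (a) finishes the proof. $\qquad \Box$
\\[2mm]

For example, take the infinite dihedral group with $k = \C$ and $q = -1$. If $u \neq 1$, then $K = \emptyset$, and the class of $u$ contributes $\C$ in degrees $0$ and $1$, as it does for the group algebra. The class of $1$ glues two copies of $C_*(\C[x]/(x^2))$ along $C_*(\C)$. Hence $\dim HH_n(\mc H) = 2$ for all $n \geq 2$.

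\subsection{Comparison with the group algebra}

\begin{lem}\label{lem:finite}
Suppose that all $b_s$ are units. Then the coefficient system $HH_0(\mc H_K,N_u\mc H_K)$ on $\mc S$ is canonically isomorphic to the one for $k[G]$.
\end{lem}
\emph{Proof.}
Let $W_K$ act on $uW_K$ by conjugation. We use the theorem of Geck, Kim and Pfeiffer, in the form of \cite[Theorem 3.1]{HeNi1}. It says that every element can be brought to minimal length in its orbit by conjugations with simple reflections that do not increase the length, and that any two elements of minimal length in an orbit are strongly conjugate. As in \cite[Section 8.2]{GePf} this implies that the class of $N_w$, for $w$ of minimal length in an orbit, depends only on that orbit, and that these classes span $HH_0(\mc H_K,N_u\mc H_K)$.

They form a basis. It suffices to check this over the universal ring $\Z[a_s,b_s^{\pm 1}]$. Localize it at the prime ideal $(a_s, b_s - 1)$, which has residue field $\Q$. Then $\mc H_K$ becomes separable, so $HH_0(\mc H_K,N_u\mc H_K)$ becomes a direct summand of $N_u\mc H_K$. It is thus free, and over the residue field we see that its rank is the number of orbits. So our spanning set is linearly independent.

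The maps of the coefficient system are composed of isomorphisms of Coxeter systems and of inclusions $K \subset K'$ of $u$-stable sets. We have to show that the latter preserve minimality of length. An element of $W_{K'}$ is a product $dy$ with $y \in W_K$ and $d$ shortest in $dW_K$. For $x \in W_K$ write $y(xu)y^{-1} = x'u$. Then
\[
\ell(dx'ud^{-1}) - \ell(u) = \ell(dx' \cdot ud^{-1}u^{-1}) \geq \ell(dx') - \ell(d) = \ell(x').
\]
So an element of minimal length in its $W_K$-orbit has minimal length in its $W_{K'}$-orbit. Hence the maps send basis elements to basis elements, in a way that does not involve the parameters. $\qquad \Box$

\begin{thm}\label{thm:compare}
Suppose that all $b_s$ are units.
\enuma{
\item There is an isomorphism $HH_0(\mc H) \to HH_0(k[G])$ which sends $N_w$ to the class of $w$, whenever $w$ has minimal length in its conjugacy class.
\item If $\Q \subset k$, it extends to a canonical map $HH_*(\mc H) \to HH_*(k[G])$. For good parameters this map is an isomorphism.
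}
\end{thm}
\emph{Proof.}
By Lemma \ref{lem:finite} the row $E^2_{*,0}$ in Theorem \ref{thm:main} is the same for $\mc H$ and for $k[G]$.

(a) Both sides equal $E^2_{0,0}$. Let $w$ have minimal length $l$ in its class. By Theorem \ref{thm:short} it is connected to a taut cycle $(w')$ by a path of edges $(w_0,w_1)$ with $\ell(w_0)+\ell(w_1) \leq l$. The end points $w_0w_1$ and $w_1w_0$ of such an edge are conjugate to $w$. So in both products the lengths add up to $l$, and $N_{w_0w_1} - N_{w_1w_0}$ is a commutator. Hence $N_w = N_{w'}$ in $HH_0(\mc H)$. As $w' \in uW_K$ has minimal length in its $W_K$-orbit, the isomorphism sends $N_{w'}$ to the class of $w'$.

(b) A separable algebra has no higher Hochschild homology, with any coefficients. So the spectral sequence for $k[G]$ is concentrated in the row $r = 0$, and $E^2_{*,0} = HH_*(k[G])$. The required map is the edge homomorphism. For good parameters the spectral sequence for $\mc H$ is concentrated in that row as well. $\qquad \Box$
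\\[2mm]

For the rest of this subsection $k = \C$. If $A$ is a finite dimensional algebra, then
\begin{equation}\label{eq:split}
HH_0(A) = \mr{Idem}(A) \oplus \mr{Nil}(A),
\end{equation}
where the summands are spanned by the classes of idempotents and of nilpotent elements. The second is the image of the radical of $A$, and also the common kernel of all characters. This decomposition is functorial. Regard $\mr{Idem}(A) \cong \C \otimes K_0(A)$ as a mixed complex in degree zero. Periodic cyclic homology is invariant under nilpotent extensions \cite{Goo}, so the natural map $C_*(A) \to \mr{Idem}(A)$ induces an isomorphism on $HP_*$. For semisimple $A$ it is a quasi-isomorphism.

Let $D$ be the total mixed complex of $\bigoplus C_*(\mc H_{K^0})$, where the sum runs over the finitely many chains $K^0 \subsetneq \cdots \subsetneq K^p$ in $\Sph$. By \eqref{eq:resol} it is quasi-isomorphic to the summand $C_*^{\{1\}}(\mc H_S)$ for the group $W_S$. The above gives an $\Omega$-equivariant isomorphism
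\begin{equation}\label{eq:HPD}
HP_i(D) \cong \bigoplus\nolimits_{p \equiv i \bmod 2} H_p \big( \Sph ; \mr{Idem}(\mc H_K) \big).
\end{equation}

\begin{thm}\label{thm:sharp}
Suppose that all $b_s$ are nonzero and that $\mc H_K$ is not semisimple for some $K \in \Sph$. Then $HH_n(\mc H) \neq 0$ for infinitely many $n$.
\end{thm}
\emph{Proof.}
The group $\Omega$ acts on $\mc H_S$ through a finite quotient $\overline\Omega$. The composition
\[
HH_*(\mc H_S) \to HH_*(\mc H) \to HH_*(\mc H_S \rtimes \overline\Omega) \to HH_*(\mc H_S),
\]
in which the last map comes from the bimodule $\mc H_S \rtimes \overline\Omega$, equals $\sum_{\gamma \in \overline\Omega} \gamma$. With Theorem \ref{thm:main} it follows that $H_*(D^\Omega)$ embeds in $HH_*(\mc H)$.

Suppose that $H_n(D^\Omega) = 0$ for large $n$. By Connes' exact sequence $HP_0(D^\Omega) \cong HC_{2m}(D^\Omega)$ for large $m$. The complex that computes $HC_*(D^\Omega)$ is finite dimensional in each degree, and its differential depends polynomially on the parameters. So $\dim HC_{2m}(D^\Omega)$ is at least its value for generic parameters. Generically all $\mc H_K$ are semisimple, and for large $m$ that value is
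\begin{equation}\label{eq:generic}
\sum\nolimits_{p \text{ even}} \dim H_p \big( \Sph ; HH_0(\mc H_K) \big)^\Omega .
\end{equation}
By Lemma \ref{lem:finite} we may evaluate \eqref{eq:generic} at the given parameters. Comparing with \eqref{eq:split} and \eqref{eq:HPD}, we find that $H_0(\Sph ; \mr{Nil}(\mc H_K))^\Omega = 0$.

On the other hand, the coefficient of $N_1$ is an $\Omega$-invariant trace on $\mc H_S$. It defines an invariant functional on $H_0(\Sph ; \mr{Nil}(\mc H_K)) = \mr{colim}_K \mr{Nil}(\mc H_K)$. Since $b_s \neq 0$, this trace is nondegenerate on each $\mc H_K$ \cite[Proposition 8.1.1]{GePf}, so it cannot vanish on a nonzero radical. Hence the functional is nonzero, a contradiction. $\qquad \Box$
\\[2mm]

Periodic cyclic homology has a simple form even for bad parameters.

\begin{cor}
Let $\Omega = 1$. For all complex parameters
\[
HP_i(\mc H) \cong \bigoplus\nolimits_{p \equiv i \bmod 2} H_p \big( \Sph ; \C \otimes K_0(\mc H_K) \big).
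\]
\end{cor}
\emph{Proof.}
Let $\mf c \neq \{1\}$. Multiplying the $i$-th factor of $M(\mb u,\mb K)$ by $z^{\ell(u_i)}$ defines a map of cyclic modules from $C_*^{\mf c}(\mc H)$ to the part of $C_*(\mc H[z])$ of positive degree in $z$. There $\mathsf S$ vanishes on cyclic homology \cite[Theorem 4.1.13]{Lod}. Composition with $z \mapsto 1$ gives the inclusion in $C_*(\mc H)$, which is injective on $HC_*$ by Theorem \ref{thm:main}. So $\mathsf S = 0$ on the cyclic homology of $\bigoplus_{\mf c \neq \{1\}} C_*^{\mf c}(\mc H)$, and this summand has no periodic cyclic homology. Now apply \eqref{eq:HPD}. $\qquad \Box$

\subsection{Affine Hecke algebras}

From now on $\mc H = \mc H(\mc R,q) \rtimes \Gamma$, over an integral domain $k \supset \C$. The decomposition in Theorem \ref{thm:main} is not compatible with the centre. In this subsection we derive another one which is, again for arbitrary $q$. Its degree zero model is \cite[Section 5]{BDK}, see also \cite[Section 4]{CiHe}.

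\begin{lem}\label{lem:Mackey}
Let $L$ and $M$ be Levi subgroups.
\enuma{
\item If $wLw^{-1} = M$ and $w\Delta_L = \Delta_M$, then $r_M = \psi_w \circ r_L$.
\item Let $w$ run through representatives of minimal length for $L \backslash W' / M$. Then
\[
r_M \circ i_L = \sum\nolimits_w i^M_{w^{-1}Lw \cap M} \circ \psi_w^{-1} \circ r^L_{L \cap wMw^{-1}} .
\]
}
\end{lem}
\emph{Proof.}
(a) The element $f_L = \prod_{\alpha \in R \setminus R_L} n_\alpha$ is central in $\mc H^L$. No positive root of $R_L$ is made negative by $w$. So by \eqref{eq:poles} right multiplication with $\tau_w$ is a bijection
\[
\mc H \otimes_{\mc H^M} \mc H^M[f_M^{-1}] \to \mc H \otimes_{\mc H^L} \mc H^L[f_L^{-1}] .
\]
It is a map of bimodules if we identify $\mc H^L$ and $\mc H^M$ via $\psi_w$. Hence $r_L$ and $\psi_w^{-1} r_M$ agree after mapping to $HH_*(\mc H^L[f_L^{-1}])$, which equals $HH_*(\mc H^L)[f_L^{-1}]$ by \cite[Proposition 1.1.17]{Lod}.

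It remains to show that $f_L$ acts injectively on $HH_*(\mc H^L)$. Let $y \in Y$ be dominant with stabilizer $L$. Then $\deg(\theta_xN_v) = \inp{x}{y}$ is a grading on $\mc H^L$, and it makes $HH_*(\mc H^L)$ a graded module over the centre of $\mc H^L$. We have $\inp{\alpha}{y} \neq 0$ for $\alpha \notin R_L$. So by \eqref{eq:n} the top degree term of $f_L$ is a unit, which proves the injectivity.

(b) Let $L$ and $M$ be the stabilizers of dominant vectors $y$ and $y'$. By the minimality of $w$, the vectors $y + \epsilon wy'$ and $y' + \epsilon w^{-1}y$ are dominant for small $\epsilon > 0$. So $L_w = L \cap wMw^{-1}$ and $w^{-1}L_ww$ are Levi subgroups. Their positive roots correspond under $w$, so $\psi_w$ is defined.

The map $r_Mi_L$ comes from the $\mc H^L$-$\mc H^M$-bimodule $\mc H$. Filter it by the sums of the $\mc H^LN_w\mc H^M$ with $\ell(w) \leq j$. For $v \in L_w$ we have $N_vN_w = N_wN_{w^{-1}vw}$. Also $\theta_xN_w = N_w\theta_{w^{-1}x}$ modulo the $N_{w'}\mc A$ with $\ell(w') < \ell(w)$. Therefore $h \otimes h' \mapsto hN_wh'$ maps $\mc H^L \otimes_{\mc H^{L_w}} \mc H^M$, formed via $\psi_w^{-1}$, onto the summand for $w$ of the associated graded bimodule. Both are free right $\mc A$-modules of rank $|LwM|$, so this map is bijective. Now use additivity. $\qquad \Box$

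\begin{prop}\label{prop:decomp}
\enuma{
\item The maps $i_L$ give an isomorphism of $Z$-modules
\[
\bigoplus\nolimits_{L \in \mc L} HH_*^\el(\mc H^L)^{W'(L)} \to HH_*(\mc H).
\]
On the summand for $L$, $r_Li_L$ is multiplication by $m_L = [N_{W'}(L):L]$, and $r_Mi_L = 0$ if $\mr{rk}\, M \leq \mr{rk}\, L$ and $M$ is not conjugate to $L$.
\item Some noncommutative polynomial $\Pi$ in the operators $i_Lr_L$ is a projection from $HH_*(\mc H)$ onto $HH_*^\el(\mc H)$.
\item For $k = \C$, the map $\Phi_L$ induces an isomorphism
\[
HH_*^\el(\mc H^L)^{W'(L)} \to \big( \Omega^*(T^L) \otimes HH_*^\el(\mc H_L) \big)^{\mc G_L}.
\]
}
\end{prop}
\emph{Proof.}
(a) On $HH_*^\el(\mc H^L)$ only the terms with $L \subset wMw^{-1}$ survive in Lemma \ref{lem:Mackey}.b. That gives the formulas for $r_Mi_L$. Put $F_j = \bigcap_{\mr{rk}\, M < j} \ker r_M$. By Lemma \ref{lem:Mackey}.a and the transitivity of $r$, the maps $r_L$ embed $F_j/F_{j+1}$ in
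\[
\bigoplus\nolimits_{L \in \mc L,\, \mr{rk}\, L = j} HH_*^\el(\mc H^L)^{W'(L)} .
\]
The formulas for $r_Mi_L$ show that $\sum_L m_L^{-1}i_L$ maps this space to $F_j$ and provides an inverse. As $F_0 = HH_*(\mc H)$ and $F_j = 0$ for $j > \mr{rk}\, W'$, this proves (a).

(b) The operator $1 - \sum_{L \in \mc L,\, \mr{rk}\, L = j} m_L^{-1}i_Lr_L$ maps $F_j$ to $F_{j+1}$ and is the identity on $F_{j+1}$. Apply these operators successively for $j = 0,\ldots,\mr{rk}\, W' - 1$.

(c) Put $B = \mc O(T^L) \otimes \mc H_L$. Every character of $K_L$ extends to $T^L$, so every $K_L$-isotypic component of $B$ contains a central unit. Hence $B \cong (\mc H^L)^{|K_L|}$ as $\mc H^L$-bimodule, and the $B$-bimodule $B \otimes_{\mc H^L} B$ is the direct sum of the twists of $B$ by the elements of $K_L$. Thus $B$ gives a map $HH_*(B) \to HH_*(\mc H^L)$ whose two compositions with $HH_*(\Phi_L)$ are $|K_L|$ and $\sum_{t \in K_L} t$. So $HH_*(\Phi_L)$ is an isomorphism onto $HH_*(B)^{K_L}$. By the K\"unneth and Hochschild--Kostant--Rosenberg theorems, $HH_*(B) = \Omega^*(T^L) \otimes HH_*(\mc H_L)$.

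The same applies to $\mc H^M \to \mc O(T^L) \otimes (\mc H_L)^M$, for $M \subset L$. These isomorphisms turn $r_M^L$ into $\mr{id} \otimes r_M$, because the same elements $N_v$ form a basis of $\mc H^L$ over $\mc H^M$ and of $\mc H_L$ over $(\mc H_L)^M$. Take the common kernel and then the $W'(L)$-invariants. $\qquad \Box$

\subsection{Families of representations}\label{sec:fam}

Let $k = \C$ and let $G_\C(\mc H_L)$ be the complexified Grothendieck group of finite dimensional $\mc H_L$-representations. It is graded by central characters. The representations induced from the $(\mc H_L)^M$ with $M \subsetneq L$ span a graded $\mc G_L$-stable subspace. Since $\mc G_L$ is finite, we can choose a graded $\mc G_L$-stable complement $V_L$.

\begin{prop}\label{prop:ell}
Let $q$ be good.
\enuma{
\item $HH_n^\el(\mc H_L) = 0$ for $n > 0$. The $\mc G_L$-representation $HH_0^\el(\mc H_L)$ has finite dimension, and its isomorphism class does not depend on $q$.
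\item The trace pairing identifies $HH_0^\el(\mc H_L)$ with $V_L^*$.
\item There are torsion points $t_j \in T_L$ and rational linear maps $\lambda_j : \mr{Lie}\, \mc Q \to \mr{Lie}\, T_L$, independent of $q$, with the following property. If $q^{1/2} = \exp(\kappa)$, then $V_L$ has a basis with central characters $L t_j \exp(\lambda_j(\kappa))$.
}
\end{prop}
\emph{Proof.}
We abbreviate $A = \mc H_L$, and we write $A_{\mc U}$ for the version of $A$ over $\mc O(\mc U)$.

(a) By Theorem \ref{thm:compare} all $HH_n(A_{\mc U})$ are free over $\mc O(\mc U)$. So the Hochschild complex splits, and specialization of $HH_n(A_{\mc U})$ at $q$ gives $HH_n(A)$. Specialization respects the summands in Proposition \ref{prop:decomp}.a. Hence $HH_n^\el(A_{\mc U})$ is a projective module whose fibre at $q$ is $HH_n^\el(A)$. Its $\mc G_L$-isotypic components are projective too, and they have constant rank because $\mc U$ is irreducible. This reduces (a) to $q = 1$.

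Then $A$ is the group algebra of $X_L \rtimes L$, where $X_L$ is the character lattice of $T_L$. By \cite{Bur}, $HH_*(A)$ is the direct sum, over the conjugacy classes, of the homology groups of the centralizers. On the summand of a class, $r_M$ consists of the transfer maps to the summands of the classes of $X_L \rtimes M$ contained in it. Transfer to a subgroup of finite index is injective over $\C$. So $HH_*^\el(A)$ is the sum over the classes that meet no $X_L \rtimes M$ with $M \neq L$. These are the classes whose image in $L$ fixes no nonzero vector of $X_L$. There are finitely many of them, and their centralizers are finite.

(b) The space $HH_0^\el(A)$ pairs to zero with properly induced representations. Conversely, let $\sigma \in G_\C(A)$ pair to zero with it. Then $\mr{tr}\, \sigma = \mr{tr}\, \sigma \circ (1 - \Pi)$. This is a combination of properly induced characters, so $\sigma$ lies in their span. It remains to show that any $x \in HH_0^\el(A)$ on which all characters vanish is zero.

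The operator $\Pi$ acts on the exact sequence
\[
HC_{n+2}(A) \xrightarrow{\ \mathsf S\ } HC_n(A) \to HH_{n+1}(A),
\]
and by (a) it annihilates the last term. So $\Pi(HC_n(A)) \subset \mathsf S(HC_{n+2}(A))$. As $x = \Pi x$, induction shows that $x \in \mathsf S^m(HC_{2m}(A))$ for all $m$.

Let $\mf m$ be a maximal ideal of the centre of $A$ and put $\overline A = A/\mf m^jA$. The groups $HC_n(\overline A)$ have finite dimension, so the image of $x$ in $HH_0(\overline A)$ lifts to $HP_0(\overline A)$. By \cite{Goo} the latter is spanned by Chern characters of idempotents. Hence the image of $x$ lies in $\mr{Idem}(\overline A)$. It also lies in $\mr{Nil}(\overline A)$, so it is zero by \eqref{eq:split}. Thus $x \in \mf m^j HH_0(A)$ for all $\mf m$ and $j$. Since $HH_0(A)$ is finitely generated over the centre, Krull's intersection theorem gives $x = 0$. (This last step is the separation argument of \cite[Section 2.2]{He2}.)

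(c) Let $V$ be an irreducible $A$-representation with central character $Lt$. Suppose that some value of $t : X_L \to \C^\times$ has no positive power in the group generated by the $q(s)^{1/2}$. We claim that $V$ is properly induced, a variant of \cite[Section 8]{Lus}.

Choose a homomorphism $\phi : \C^\times \to \R$ that kills all $q(s)^{1/2}$, with $\phi \circ t \neq 0$. Let $y \in \mr{Hom}(X_L,\R)$ be a dominant $L$-conjugate of $\phi \circ t$. Its stabilizer $M$ is a proper Levi subgroup of $L$. For $y' \in Ly$ let $V_{y'}$ be the sum of the generalized weight spaces of $V$ for the weights $t'$ with $\phi \circ t' = y'$. If $\alpha \in \Delta_L$ and $\inp{\alpha}{y'} \neq 0$, then $\tau_{s_\alpha}n_\alpha \in A$ exchanges $V_{y'}$ and $V_{s_\alpha y'}$. Its square $n_{-\alpha}n_\alpha$ is invertible on both, by \eqref{eq:n}. The group $\Gamma \cap L$ also permutes the $V_{y'}$, so they all have the same dimension. The space $V_y$ is $A^M$-stable, being a sum of generalized eigenspaces for the centre of $A^M$. The surjection $A \otimes_{A^M} V_y \to V$ is then bijective by a dimension count, which proves the claim.

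So for each $\kappa \in \exp^{-1}(\mc U)$ the central characters of a graded basis of $V_L$ are described by some tuple $(t_j,\lambda_j)_j$. There are countably many tuples. By (b) a tuple is valid at $\kappa$ if and only if every $z \in \mc O(T_L)^L$ has characteristic polynomial $\prod_j \big( \xi - z(t_j\exp \lambda_j(\kappa)) \big)$ on $HH_0^\el(A)$. By the proof of (a) the spaces $HH_0^\el(A)$ form a vector bundle over $\mc U$, so this condition defines a closed analytic subset. The connected manifold $\exp^{-1}(\mc U)$ is not a countable union of proper closed analytic subsets. Hence one tuple is valid everywhere. $\qquad \Box$
\\[2mm]

Let $\sigma$ be a finite dimensional $\mc H_L$-representation and let $t \in T^L$. Pull back $t \otimes \sigma$ along $\Phi_L$, and let $\pi(L,\sigma,t)$ be the $\mc H$-representation induced from it. As $t$ varies we get a homomorphism from $\mc H$ to a matrix algebra over $\mc O(T^L)$. With the generalized trace and the Hochschild--Kostant--Rosenberg map, it gives a morphism of mixed complexes from $C_*(\mc H)$ to $(\Omega^*(T^L),0,d)$. We use these for irreducible $\sigma$ and extend linearly to $\sigma \in V_L$. On homology that defines
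\[
\rho_L : HH_*(\mc H) \to \mr{Hom}_\C \big( V_L, \Omega^*(T^L) \big).
\]

\begin{thm}\label{thm:families}
Let $q$ be good.
\enuma{
\item The maps $\rho_L$ combine to an isomorphism
\[
\rho : HH_*(\mc H) \to \bigoplus\nolimits_{L \in \mc L} \big( \Omega^*(T^L) \otimes V_L^* \big)^{\mc G_L} .
\]
If $\sigma \in V_L$ has central character $Lc$, then $z \in \mc O(T)^{W'}$ multiplies the $\sigma$-component by the function $t \mapsto z(tc)$.
\item The mixed complexes $C_*(\mc H)$ and $C_*(\mc O(T) \rtimes W')$ are quasi-isomorphic. In particular these algebras have isomorphic cyclic and periodic cyclic homology.
\item Let $\C\langle T^L \rangle$ be the vector space with basis $T^L$. Then $t \otimes \sigma \mapsto \pi(L,\sigma,t)$ induces a bijection
\[
\bigoplus\nolimits_{L \in \mc L} \big( \C\langle T^L \rangle \otimes V_L \big)_{\mc G_L} \to G_\C(\mc H).
\]
}
\end{thm}
\emph{Proof.}
(a) The map $\rho_L$ is the composition of $r_L$, $HH_*(\Phi_L)$ and the map
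\[
\Omega^*(T^L) \otimes HH_*(\mc H_L) \to \Omega^*(T^L) \otimes HH_0(\mc H_L) \to \Omega^*(T^L) \otimes V_L^* .
\]
Its image is $K_L$-invariant, and it is $W'(L)$-invariant by Lemma \ref{lem:Mackey}.a. Decompose $HH_*(\mc H)$ as in Proposition \ref{prop:decomp}.a and order $\mc L$ by rank. Then $\rho$ is triangular. Its diagonal entry for $L$ is $m_L$ times the composition of the isomorphisms from Propositions \ref{prop:decomp}.c and \ref{prop:ell}.a--b. So $\rho$ is bijective. The formula for $z$ holds because $z$ acts on $\pi(L,\sigma,t)$ by the scalar $z(tc)$, for every irreducible $\sigma$ with central character $Lc$.

(b) After averaging over the groups $\mc G_L$, $\rho$ is induced by a morphism of mixed complexes, which is a quasi-isomorphism by (a). By Proposition \ref{prop:ell} the isomorphism class of its target does not depend on $q$. The parameter function $q = 1$ is good.

(c) Irreducible characters are linearly independent. So the map is well defined, because the image of $\rho_L$ is $\mc G_L$-invariant. Invariant regular functions separate the coinvariants, so the map is injective because $\rho$ is surjective in degree zero.

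For surjectivity we show, by induction on $\mr{rk}\, L$, that the image contains all representations induced from $\mc H^L$. By Lemma \ref{lem:Mackey}.a we may take $L \in \mc L$. Since $\mc O(T^L) \otimes \mc H_L = \mc O(T^L) \otimes_{\mc O(T^L/K_L)} \mc H^L$, every irreducible $\mc H^L$-representation is the pullback of some $t \otimes \sigma$. Write $\sigma$ as an element of $V_L$ plus a combination of properly induced representations, and apply the induction hypothesis to the latter. The case $L = W'$ gives the result. $\qquad \Box$

\end{document}
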